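\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, mathtools, enumitem}
\usepackage[a4paper]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
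\newcommand{\T}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\mt}{\emptyset}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\TF}{\T_{\mathrm{c}}^{\mathrm{F}}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Cores of product systems over left cancellative semigroups]{Exactness and nuclearity from the cores for product systems over left cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L05, 46L06, 46L08, 20M18}
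\thanks{{\it Key words and phrases:} Product systems, left inverse hull, nuclearity, exactness.}

\begin{abstract}
Kakariadis and Paraskevas proved that, for an equivariant representation of a product system over a subsemigroup of an amenable group, exactness and nuclearity of the generated C*-algebra are decided by the cores.
We remove both equivariance and the ambient group, and we find the precise hypothesis on the semigroup.
Over a unital left cancellative semigroup, the cores decide nuclearity for all Fock covariant representations of all product systems if and only if they decide exactness, if and only if the reduced C*-algebra of the left inverse hull is nuclear.
For subsemigroups of groups, this is also equivalent to every Fock C*-algebra being universal for Fock covariance.
A subsemigroup of a free group shows that nuclearity of the reduced semigroup C*-algebra is not enough.
\end{abstract}

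\maketitle

\section{Introduction}

\subsection{Framework}

The C*-algebra generated by a representation of a product system is assembled from subalgebras indexed by the constructible ideals of the semigroup.
In this paper we determine the semigroups for which these subalgebras control exactness and nuclearity.

Let $P$ be a left cancellative semigroup with unit $e$.
A \emph{product system} over $P$ is a family $X=\{X_p\}_{p\in P}$ of closed subspaces of some $\B(H)$ such that $X_e$ is a C*-algebra and
\[
X_pX_q\subseteq X_{pq}\qand X_p^*X_{pq}\subseteq X_q\quad\text{for all }p,q\in P.
\]
It is \emph{saturated} when $X_pX_q$ always has dense span in $X_{pq}$.
A \emph{representation} $t$ of $X$ is a family of linear maps $t_p\colon X_p\to\B(H')$, with $t_e$ a $*$-homomorphism, that preserves both kinds of products.
It generates a C*-algebra $\ca(t)$, and it is \emph{injective} if $t_e$ is.
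Left multiplication on the Hilbert $X_e$-module $\F X=\bigoplus_{r\in P}X_r$ gives the \emph{Fock representation} $\la$ and the \emph{Fock C*-algebra} $\T_\la(X)$; see \cite{Kak21, KP25}.
For $X_p=\bC$ this is the reduced semigroup C*-algebra $\ca_\la(P)$, generated by the left translations $V_p$ on $\ell^2(P)$.

The \emph{left inverse hull} $S$ of $P$ is the inverse semigroup of partial bijections of $P$ generated by the left translations, together with the empty map $0$.
Its idempotents are the identity maps of the \emph{constructible ideals} $\Bx\in\J$.
Every monomial in the operators $t_p(\xi)$ and their adjoints has a \emph{shape} in $S$, and the \emph{core} $\BK_{\Bx,t}$ is the closed span of the monomials whose shape is the identity map of $\Bx$.
The representation is \emph{Fock covariant} if the sum of its cores satisfies all the relations that hold for $\la$.
In particular it then has $\BK_{\mt,t}=(0)$.
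Subsection~\ref{Ss:cores} contains the details.

\subsection{Reduction to the cores and amenability}

Exactness and nuclearity were analysed through the cores by Katsura \cite{Kat04} for $P=\bZ_+$.
Kakariadis--Katsoulis--Laca--Li \cite{KKLL21} treated compactly aligned product systems over right LCM semigroups with a controlled map to an amenable group, and Katsoulis--Laca--Sehnem \cite{KLS24} treated classes of product systems beyond the right LCM case.
Hossain--Sundar \cite{HS26} work instead with the Wiener--Hopf groupoid, under amenability and directedness assumptions.

The result closest to ours is due to Kakariadis--Paraskevas \cite[Theorems A and C]{KP26}, and it places no condition on $X$.
Suppose that $P$ lies in an amenable group $G$ and that $t$ is \emph{equivariant}, that is, $\ca(t)$ carries the canonical coaction of $G$.
They prove that $\ca(t)$ is exact precisely when the cores are exact, and nuclear precisely when the cores are nuclearly embedded in the fixed point algebra.

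Their proof glues the cores into the fixed point algebra and then uses amenability of $G$.
However, neither $\ca(t)$ nor its cores over non-empty ideals depend on a group.
Moreover, Dor-On--Li \cite{DL26} have found a subsemigroup of a group that has nuclear C*-algebra and embeds in no amenable group.
This raises the following problem.

\begin{question}\label{Qn:main}
For which $P$ are exactness and nuclearity of $\ca(t)$ decided by the cores, for every Fock covariant representation $t$ of every product system over $P$?
\end{question}

\subsection{Main results}

We answer Question~\ref{Qn:main} for all unital left cancellative semigroups.
The answer is the same for the two properties.
It is given in terms of the reduced C*-algebra $\ca_\la(S)$ of the left inverse hull, which is defined in Subsection~\ref{Ss:not}.

\begin{thmintro}[Theorem~\ref{T:suff} and Theorem~\ref{T:nec}]\label{T:A}
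Let $P$ be a unital left cancellative semigroup with left inverse hull $S$.
Then the following are equivalent:
\begin{enumerate}
\item $\ca_\la(S)$ is nuclear.
\item For every Fock covariant representation $t$ of every product system over $P$, the C*-algebra $\ca(t)$ is nuclear if and only if each $\BK_{\Bx,t}$ is nuclearly embedded in $\ca(t)$.
\item For every Fock covariant representation $t$ of every product system over $P$, the C*-algebra $\ca(t)$ is exact if and only if each $\BK_{\Bx,t}$ is exact.
\end{enumerate}
When these hold, the conclusions of items \textup{(ii)} and \textup{(iii)} are valid for every representation with $\BK_{\mt,t}=(0)$.
\end{thmintro}

No saturation, alignment, equivariance or countability is assumed.
Item (i) holds for the semigroup of \cite{DL26}, and for many semigroups that embed in no group; see Example~\ref{E:ss}.
Inside an amenable group, the method needs no condition on the representation.

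\begin{corintro}[Corollary~\ref{C:amen}]\label{C:B}
Let $P$ be a unital subsemigroup of an amenable discrete group and let $t$ be any representation of a product system over $P$, with cores as in \cite{KP26}.
Then $\ca(t)$ is exact (resp.\ nuclear) if and only if every core is exact (resp.\ nuclearly embedded in $\ca(t)$).
\end{corintro}

For equivariant $t$ there is a conditional expectation onto the fixed point algebra, so Corollary~\ref{C:B} contains \cite[Theorems A and C]{KP26}.
Amenability of $G$ is also used in \cite{KP26} to identify $\T_\la(X)$ with the universal Fock covariant C*-algebra $\TF(X)$.
The same condition on $S$ governs this identification.

\begin{thmintro}[Theorem~\ref{T:univ}]\label{T:C}
Let $P$ be a unital subsemigroup of a discrete group, with left inverse hull $S$.
Then $\ca_\la(S)$ is nuclear if and only if the canonical map $\TF(X)\to\T_\la(X)$ is injective for every product system $X$ over $P$.
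\end{thmintro}

The sufficiency statements come from an analysis of C*-algebras graded by an arbitrary inverse semigroup.
It follows the line of Exel's approximation property \cite{Exe97}.
For Fell bundles over inverse semigroups with that property, nuclearity passes from the unit fibre to the cross-sectional algebra by Buss--Mart\'inez \cite{BM23}, and exactness passes by Gao--Kranz \cite{GK26}.
Here we only have information on the individual cores, and they need not be nuclear.
We give a direct argument, which starts from nuclearity of $\ca_\la(S)$ and does not use the gluing theorems of \cite{KP26}.

The necessity statements come from one explicit saturated product system and its tensor products.
The implication [(iii) $\Rightarrow$ (i)] of Theorem~\ref{T:A} also uses a theorem from the recent preprint of Zhao--Dong--Tao \cite{ZDT26}, quoted as Theorem~\ref{T:ZDT}.
None of the other implications depends on it.

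\subsection{The assumption on the left inverse hull}

One might expect nuclearity of $\ca_\la(P)$ to be the right hypothesis.
It is necessary, as the product system $X_p=\bC$ shows.
It is also sufficient for a subsemigroup of a group whose constructible ideals are independent, since then $\ca_\la(S)\simeq\ca_\la(P)$ by Norling \cite{Nor14}; compare \cite[Theorem 5.6.44]{CELY17}.
In general this expectation is false.

\begin{thmintro}[Theorem~\ref{T:example}]\label{T:D}
There is a unital subsemigroup $P$ of a free group such that $\ca_\la(P)$ is nuclear and $\ca_\la(S)$ is not.
Over this $P$ there is a saturated product system whose Fock C*-algebra has nuclear cores and is not nuclear.
\end{thmintro}

\subsection{Contents}

Section~\ref{S:gr} treats graded C*-algebras and ends with two tests for nuclearity.
Section~\ref{S:ps} applies this material to product systems and proves Theorem~\ref{T:A}, Corollary~\ref{C:B} and Theorem~\ref{T:C}.
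Section~\ref{S:ex} contains the examples and the proof of Theorem~\ref{T:D}.

\section{Gradings by inverse semigroups}\label{S:gr}

\subsection{Notation}\label{Ss:not}

We write $[\,\cdot\,]$ for closed linear spans, and $\odot$, $\otimes$, $\otimes_{\max}$ for the algebraic, minimal and maximal tensor products.
A C*-subalgebra is \emph{nuclearly embedded} if its inclusion map is nuclear.
We use the following standard facts from \cite{BO08}; see also \cite[Section 2]{KP26}.
\begin{itemize}
\item[(F1)] Exactness passes to C*-subalgebras, quotients and minimal tensor products, and a nuclearly embedded C*-algebra is exact.
\item[(F2)] If $I$ is an ideal of an exact C*-algebra $C$, then $(C\otimes D)/(I\otimes D)=(C/I)\otimes D$ for every C*-algebra $D$.
\item[(F3)] An inclusion $C\subseteq B$ is nuclear if and only if, for every C*-algebra $D$, the map $C\odot D\to B\otimes_{\max}D$ is continuous for the minimal norm \cite[Corollary 3.8.8]{BO08}.
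\end{itemize}

In this section $S$ is any inverse semigroup with a unit $1$ and a zero $0\neq1$, and $E$ is its semilattice of idempotents.
For $F\subseteq S$ put $F^\times:=F\setminus\{0\}$.
We write $\rd(s):=s^{-1}s$ and $\rr(s):=ss^{-1}$, and $s\le w$ means that $s=w\,\rd(s)$.
For $x\in E^\times$ put
\[
S_x:=\{s\in S\mid \rd(s)=x\}.
\]
For $s\in S^\times$, the map $\ga\mapsto\ga s$ is a bijection of $S_{\rr(s)}$ onto $S_{\rd(s)}$.
The left regular representation of $S$ on $\ell^2(S^\times)$ is given by
\[
v_u\de_s:=\begin{cases}\de_{us}&\text{if }\rr(s)\le\rd(u),\\0&\text{otherwise,}\end{cases}
\]
and $\ca_\la(S):=[v_u\mid u\in S]$.
Note that $v_0=0$ and $v_1=1$.

\subsection{The regular representation of a grading}

\begin{definition}
An \emph{$S$-grading} of a C*-algebra $C$ is a family $\{K_s\}_{s\in S}$ of closed subspaces with dense linear span such that
\[
K_0=(0),\quad K_sK_u\subseteq K_{su}\qand K_s^*=K_{s^{-1}}\quad\text{for all }s,u\in S.
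\]
\end{definition}

We require neither linear independence of the $K_s$ nor inclusions between them.
Each $K_x$ with $x\in E$ is a C*-algebra.
Let $\A$ be the algebraic external direct sum of the $K_s$, with its natural $*$-algebra structure.
We write its elements as $a=\sum_ua_u$ with $a_u\in K_u$.
By the C*-identity, every $*$-representation of $\A$ is contractive on each $K_u$.

For $x\in E^\times$ consider the Hilbert $K_x$-module $\E_x:=\bigoplus_{s\in S_x}K_s$.
For $b\in K_u$ and $c\in K_s$ with $s\in S_x$, put
\[
\Lambda_x(b)c:=\begin{cases}bc\in K_{us}&\text{if }\rr(s)\le\rd(u),\\0&\text{otherwise.}\end{cases}
\]
The summands are moved exactly as $v_u$ moves the basis of $\ell^2(S_x)$.
Hence $\Lambda_x$ is a $*$-representation of $\A$ by adjointable operators; compare \cite{KS04} for crossed products.
Put
\[
\|a\|_\Lambda:=\sup_{x\in E^\times}\|\Lambda_x(a)\|,
\]
and let $C_\Lambda$ be the Hausdorff completion of $\A$ for this C*-seminorm.

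\begin{remark}\label{R:tensor}
For a C*-algebra $D$, the closures $K_s\otimes D$ of $K_s\odot D$ form an $S$-grading of $C\otimes D$.
Its modules are the exterior tensor products $\E_x\otimes D$, on which $\mathcal L(\E_x)\otimes D$ acts faithfully \cite[Chapter 4]{Lan95}.
Therefore the seminorm $\|\cdot\|_\Lambda$ of this grading agrees on $\A\odot D$ with the norm of $C_\Lambda\otimes D$.
\end{remark}

\subsection{Multipliers}

Fix an $S$-grading and a $*$-representation $\pi\colon\A\to\B(H)$.
Our aim is to dominate $\pi$ by $\|\cdot\|_\Lambda$.
The regular representation $v$ does not act on $H$.
As a substitute we use the support projections of ideals, as is done for the weak conditional expectation in \cite{BEM17}.

Let $F\subseteq S$.
A set $\Om\subseteq F^\times$ is \emph{hereditary in $F^\times$} if it contains every element of $F^\times$ that lies below one of its elements.
When $F\subseteq E$ contains $0$ and is closed under products, let $\D_F$ be the linear span of the indicator functions of the hereditary subsets of $F^\times$.
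It is a $*$-algebra of functions on $F^\times$, and a directed union of finite-dimensional C*-algebras.
For $f\in\D_E$ and $u\in S$ define $f^u\in\D_E$ by
\[
f^u(y):=\begin{cases}f(uyu^{-1})&\text{if }y\le\rd(u),\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{L:supp}
Let $F\subseteq E$ contain $0$ and be closed under products.
Then there is a $*$-homomorphism $z_F\colon\D_F\to\B(H)$ such that $z_F(1_\Om)$ is the projection onto $[\pi(K_y)H\mid y\in\Om]$ for every $\Om$ that is hereditary in $F^\times$.
Its range commutes with $\pi(K_x)$ for all $x\in F$.
Moreover, for $z:=z_E$, $f\in\D_E$ and $b\in K_u$ we have
\begin{equation}\label{Eq:cov}
z(f)\pi(b)=\pi(b)z(f^u)\qand\pi(b)=\pi(b)z(1^u).
\end{equation}
\end{lemma}

\begin{proof}
The space $I_\Om:=[\pi(K_y)\mid y\in\Om]$ is an ideal of the C*-algebra $I_{F^\times}$.
Hence the projection $p_\Om$ onto $[I_\Om H]$ is central in $I_{F^\times}''$.
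Since $[I_\Om I_{\Om'}]=I_{\Om\cap\Om'}$, we get
\[
p_\mt=0,\quad p_{\Om\cap\Om'}=p_\Om p_{\Om'}\qand p_{\Om\cup\Om'}=p_\Om\vee p_{\Om'}.
\]
Suppose that a finite product $\prod_i1_{\Om_i}\prod_j(1-1_{\Om'_j})$, with at least one factor of the first kind, vanishes.
Then $\bigcap_i\Om_i\subseteq\bigcup_j\Om'_j$, and so $\prod_ip_{\Om_i}\prod_j(1-p_{\Om_j'})=0$.
Thus $1_\Om\mapsto p_\Om$ extends to a $*$-homomorphism.

For \eqref{Eq:cov} we may take $f=1_\Om$ with $\Om$ hereditary in $E^\times$.
Then $f^u=1_{\Om'}$, where
\[
\Om'=\{y\in E^\times\mid y\le\rd(u),\ uyu^{-1}\in\Om\}.
\]
For every $c\in K_s$ we have $\pi(c)H\subseteq[\pi(cc^*)H]\subseteq[\pi(K_{\rr(s)})H]$.
Taking $s=uy$ with $y\in\Om'$ shows that $\pi(b)$ maps $p_{\Om'}H$ into $p_\Om H$.
Now take $s=u^{-1}y$ with $y\in\Om$.
Then $\rr(s)=u^{-1}yu\in\Om'\cup\{0\}$, so $\pi(b)^*$ maps $p_\Om H$ into $p_{\Om'}H$.
Hence
\[
p_\Om\pi(b)=p_\Om\pi(b)p_{\Om'}=\pi(b)p_{\Om'}.
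\]
The second identity is the case $\Om=E^\times$, because $p_{E^\times}\pi(b)=\pi(b)$.
\end{proof}

A \emph{slice} is a hereditary subset of $S^\times$ that has an upper bound in $S$.
Let $\cC$ be the linear span of the indicator functions of slices.
It is closed under pointwise products.
For $h\in\cC$ and $u\in S$ define $h_u\in\D_E$ by
\[
h_u(y):=\begin{cases}h(uy)&\text{if }y\le\rd(u),\\0&\text{otherwise,}\end{cases}
\]
and consider the linear map
\[
M_h\colon\A\to\B(H);\quad M_h(a):=\sum_u\pi(a_u)z(h_u).
\]

\begin{lemma}\label{L:bdd}
For every $h\in\cC$ the map $M_h$ is bounded with respect to $\|\cdot\|_\Lambda$.
\end{lemma}

\begin{proof}
By linearity we may take $h=1_\Om$ for a slice $\Om$ with upper bound $w$.
Then $h_u$ is the indicator function of the hereditary set
\begin{equation}\label{Eq:Omu}
\Om_u:=\{y\in E^\times\mid y\le\rd(u),\ uy\in\Om\}.
\end{equation}
Let $F\subseteq E$ be finite, closed under products and contain $0$.
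For $y\in F^\times$ put
\[
q_y:=z_F(1_{\{y\}})=z_F(1_{\{x\in F^\times\mid x\le y\}})-z_F(1_{\{x\in F^\times\mid x<y\}}).
\]
These projections are mutually orthogonal and commute with $\pi(K_x)$ for $x\in F$.
Since $q_y\pi(K_x)=(0)$ for $x<y$ in $F$, we have
\begin{equation}\label{Eq:qy}
q_yH=[\pi(K_y)q_yH].
\end{equation}
As $F$ increases, $\sum_{y\in F\cap\Om_u}q_y=z_F(1_{F\cap\Om_u})$ increases strongly to $z(h_u)$.
Hence $M_h(a)$ is the strong limit of the operators
\[
T_F:=\sum_{y\in F^\times}\pi(m_y)q_y,\quad\text{where}\quad m_y:=\sum_{u\,:\,y\in\Om_u}a_u\in\A.
\]
It suffices to show that $\|T_F\|\le\|a\|_\Lambda$.

Suppose that $m_y\ne0$.
Then $y\le\rd(w)$ and $wy\in\Om$, and $m_y$ is the sum of those $a_u$ with $y\le\rd(u)$ and $uy=wy$.
Thus $c\mapsto m_yc$ is the corner of $\Lambda_y(a)$ from $K_y$ to $K_{wy}$.
For $c_1,\dots,c_n\in K_y$ it follows that
\[
\big((m_yc_i)^*(m_yc_j)\big)_{i,j}\le\|a\|_\Lambda^2\,\big(c_i^*c_j\big)_{i,j}\quad\text{in }M_n(K_y).
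\]
Applying $\pi$ and using \eqref{Eq:qy} gives $\|\pi(m_y)q_y\|\le\|a\|_\Lambda$.

Now let $y\neq y'$ with $m_y,m_{y'}\ne0$, and let $c\in K_y$ and $c'\in K_{y'}$.
Then $(m_yc)^*(m_{y'}c')$ lies in $K_{yy'}$, and $yy'\in F$.
Hence $q_y\pi(m_yc)^*\pi(m_{y'}c')q_{y'}=0$.
By \eqref{Eq:qy}, the summands of $T_F$ have orthogonal ranges as well as orthogonal supports.
The norm of $T_F$ is therefore the largest of their norms.
\end{proof}

The next proof adapts the usual argument that nuclearity of a reduced groupoid C*-algebra implies amenability; see \cite[Theorem 5.6.18]{BO08}.
We do not need continuous functions, so it does not matter whether the groupoid of $S$ is Hausdorff.

\begin{lemma}\label{L:zeta}
Suppose that $\ca_\la(S)$ is nuclear.
Let $U\subseteq S^\times$ be finite and let $\eps>0$.
Then there is a non-negative $\zeta\in\cC$ such that the function
\[
h(s):=\sum_{\ga\in S_{\rr(s)}}\zeta(\ga)\zeta(\ga s),\quad s\in S^\times,
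\]
belongs to $\cC$, satisfies $0\le h\le1$, and satisfies $h(s)\ge1-\eps$ whenever $s\le u$ for some $u\in U$.
\end{lemma}

\begin{proof}
Choose completely positive contractions $\phi\colon\ca_\la(S)\to M_n(\bC)$ and $\psi\colon M_n(\bC)\to\ca_\la(S)$ with $\|\psi(\phi(v_u))-v_u\|<\eps$ for $u\in U$.
The matrix $(\psi(e_{ij}))_{i,j}$ is positive, so $\psi(e_{ij})=\sum_kb_{ki}^*b_{kj}$ for some $b_{kj}\in\ca_\la(S)$.
Arrange the $b_{kj}$ in a column
\[
\eta\colon\ell^2(S^\times)\to\bC^{n^2}\otimes\ell^2(S^\times)
\]
and put $T_u:=1_n\otimes\phi(v_u)$.
Then
\[
\|\eta\|\le1\qand\|\eta^*(T_u\otimes1)\eta-v_u\|<\eps\quad\text{for }u\in U.
\]
After a small perturbation that preserves these inequalities, $\eta$ is a finite sum $\sum_w\eta_w\otimes v_w$ with $\eta_w\in\bC^{n^2}$.
For $\ga\in S^\times$ put
\[
\widehat\eta(\ga):=\sum_{w\ge\ga}\eta_w\qand\zeta(\ga):=\|\widehat\eta(\ga)\|.
\]
Grouping the $w$ with $\rr(s)\le\rd(w)$ according to $\ga=w\,\rr(s)$, we obtain
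\[
\eta\de_s=\sum_{\ga\in S_{\rr(s)}}\widehat\eta(\ga)\otimes\de_{\ga s}.
\]
Thus $h(y)=\|\eta\de_y\|^2\le1$ for $y\in E^\times$, and $h\le1$ everywhere by the Cauchy--Schwarz inequality.
If $0\ne s\le u\in U$, then $v_u\de_{\rd(s)}=\de_s$, and so
\[
1-\eps\le\big|\sca{(T_u\otimes1)\eta\de_{\rd(s)},\eta\de_s}\big|
=\Big|\sum_{\ga\in S_{\rr(s)}}\sca{T_u\widehat\eta(\ga s),\widehat\eta(\ga)}\Big|\le h(s).
\]

It remains to check that $\zeta,h\in\cC$.
The function $\zeta^2$ is a linear combination of the indicators of the slices $\{\ga\in S^\times\mid\ga\le w,\ \ga\le w'\}$.
It takes finitely many values, so $\zeta$ is a polynomial in $\zeta^2$ without constant term.
Hence $\zeta\in\cC$.
Finally, let $\Om,\Om'$ be slices with upper bounds $w,w'$.
Then $s\mapsto\sum_{\ga\in S_{\rr(s)}}1_\Om(\ga)1_{\Om'}(\ga s)$ is the indicator of
\[
\{s\in S^\times\mid\rr(s)\le\rd(w),\ w\,\rr(s)\in\Om,\ ws\in\Om'\}.
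\]
This set is hereditary and is bounded above by $w^{-1}w'$.
By bilinearity $h\in\cC$.
\end{proof}

\begin{remark}\label{R:subgroup}
We recover the known fact that, if $\ca_\la(S)$ is nuclear, then the group $\Gamma_x:=\{s\in S\mid\rd(s)=\rr(s)=x\}$ is amenable for every $x\in E^\times$.
Indeed, $\Gamma_x$ acts freely on $S_x$ by right multiplication, and the restrictions to $S_x$ of the functions $\zeta$ are almost invariant vectors in $\ell^2(S_x)$.
\end{remark}

\begin{proposition}\label{P:wc}
Suppose that $\ca_\la(S)$ is nuclear.
Let $\|\cdot\|_0$ be a C*-seminorm on $\A$ with respect to which $M_h$ is bounded for every $h\in\cC$.
Then $\|\pi(a)\|\le\|a\|_0$ for all $a\in\A$.
In particular, $\|\pi(a)\|\le\|a\|_\Lambda$ for all $a\in\A$.
\end{proposition}

\begin{proof}
Let $\zeta$ and $h$ be given by Lemma~\ref{L:zeta} for some $U$ and $\eps$.
We first show that $M_h$ is contractive.
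For $u,w\in S^\times$ put $k_{u,w}:=(h_{u^{-1}w})^{w^{-1}}\in\D_E$.
This function vanishes at $y$ unless $y\le\rr(u)$ and $y\le\rr(w)$, and in that case
\[
k_{u,w}(y)=h(u^{-1}yw)=\sum_{\ga\in S_y}\zeta(\ga u)\zeta(\ga w).
\]
Thus $(k_{u,w}(y))_{u,w}$ is a Gram matrix for each $y$.
Consequently, $(z(k_{u,w}))_{u,w}$ is a positive operator matrix over every finite set of indices.

We have $(k_{u,w})^w=h_{u^{-1}w}$, so \eqref{Eq:cov} gives
\[
M_h(a)=\sum_wz(k_{1,w})\pi(a_w)\qand M_h(a^*a)=\sum_{u,w}\pi(a_u)^*z(k_{u,w})\pi(a_w).
\]
Since $0\le k_{1,1}\le1$, the Cauchy--Schwarz inequality for this positive matrix yields
\[
\|M_h(a)\|^2\le\|M_h(a^*a)\|.
\]
The norm $\kappa$ of $M_h$ with respect to $\|\cdot\|_0$ is finite by hypothesis, and we have shown that $\kappa^2\le\kappa$.
Hence $\kappa\le1$.

Now fix $a\in\A$ and take $U$ to be its support.
For $u\in U$ we have $\|1^u-h_u\|_\infty\le\eps$.
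By \eqref{Eq:cov},
\[
\|\pi(a)\|\le\|M_h(a)\|+\sum_u\|\pi(a_u)z(1^u-h_u)\|\le\|a\|_0+\eps\sum_u\|a_u\|.
\]
Letting $\eps\to0$ proves the first claim.
The second follows from Lemma~\ref{L:bdd}.
\end{proof}

\subsection{Exactness and nuclear embeddings}

Proposition~\ref{P:wc} applies to every $S$-grading, including those of Remark~\ref{R:tensor}.
We can therefore use tensor products in the way that is familiar for amenable actions and Fell bundles; compare \cite{GK26}.

\begin{theorem}\label{T:graded}
Let $S$ be an inverse semigroup with unit and zero such that $\ca_\la(S)$ is nuclear.
Let $C$ be a C*-subalgebra of a C*-algebra $B$, and let $\{K_s\}_{s\in S}$ be an $S$-grading of $C$.
Then the following hold:
\begin{enumerate}
\item $C$ is exact if and only if $K_x$ is exact for every $x\in E$.
\item $C$ is nuclearly embedded in $B$ if and only if $K_x$ is nuclearly embedded in $B$ for every $x\in E$.
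\end{enumerate}
\end{theorem}

\begin{proof}
Both forward implications follow by restriction.
For the converses, Proposition~\ref{P:wc} shows that the summation map $\A\to C$ induces a $*$-epimorphism $q\colon C_\Lambda\to C$.

\smallskip
\noindent{\it Claim.}
Let $D$ be a C*-algebra and let $\rho$ be a $*$-homomorphism from $\A\odot D$ into a C*-algebra.
If $\rho$ is continuous for the minimal norm on $K_x\odot D$ for every $x\in E$, then it induces a $*$-homomorphism on $C_\Lambda\otimes D$.

\smallskip
Indeed, for $c\in K_s\odot D$ we have $c^*c\in K_{\rd(s)}\odot D$, and so $\|\rho(c)\|\le\|c\|_{C\otimes D}$.
Hence $\rho$ extends to a $*$-homomorphism on the algebraic direct sum of the spaces $K_s\otimes D$.
The claim follows from Proposition~\ref{P:wc} and Remark~\ref{R:tensor}.

\smallskip
\noindent(i)
Suppose that every $K_x$ is exact, and let $I$ be an ideal of a C*-algebra $D$.
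The canonical map
\[
\A\odot(D/I)\to(C_\Lambda\otimes D)/(C_\Lambda\otimes I)
\]
factors on $K_x\odot(D/I)$ through $(K_x\otimes D)/(K_x\otimes I)=K_x\otimes(D/I)$.
By the claim it induces a $*$-homomorphism on $C_\Lambda\otimes(D/I)$.
This is a left inverse of the canonical surjection
\[
(C_\Lambda\otimes D)/(C_\Lambda\otimes I)\to C_\Lambda\otimes(D/I).
\]
Hence $C_\Lambda$ is exact, and so is its quotient $C$.

\smallskip
\noindent(ii)
Suppose that every $K_x$ is nuclearly embedded in $B$, and let $D$ be a C*-algebra.
By (F3) and the claim, $q\odot\id$ extends to a $*$-homomorphism $C_\Lambda\otimes D\to B\otimes_{\max}D$.
It vanishes on $\ker q\otimes D$.
Each $K_x$ is exact by (F1), so $C_\Lambda$ is exact by the proof of item (i).
By (F2), the map descends to $C\otimes D$.
Now (F3) completes the proof.
\end{proof}

For the three-element semilattice $S=\{0,y,1\}$, Theorem~\ref{T:graded} gives the two gluing theorems \cite[Theorems 2.6 and 2.11]{KP26}.

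\subsection{Two tests for nuclearity}

The next results are used only for the converse implications.
The first is a standard application of Lance's trick.

\begin{lemma}\label{L:lance}
Let $q\colon B\to C$ be a $*$-epimorphism of unital C*-algebras.
Suppose that $q\odot\id$ extends continuously to $B\otimes D\to C\otimes_{\max}D$ for every unital C*-algebra $D$.
Then $C$ is nuclear.
\end{lemma}

\begin{proof}
Let $C\subseteq\B(H)$ be the universal representation and take $D=C'$.
Then $b\otimes d\mapsto q(b)d$ is continuous on $B\otimes C'$.
By \cite[Proposition 3.6.5]{BO08}, the identity map of $C'$ extends to a completely positive contraction $\B(H)\to q(B)'=C'$.
Thus $C'$ is injective, and hence so is its commutant $C^{**}$.
By \cite{CE77}, a C*-algebra with injective bidual is nuclear.
\end{proof}

We write $l$ for the left regular representation of the free group $\bF_2$, and we quote two theorems.

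\begin{theorem}\cite[Theorems 8.2 and 9.2]{HT05}\label{T:HT}
There are finite-dimensional unitary representations $\pi_n$ of $\bF_2$ such that
\[
\lim_n\Big\|\sum_gb_g\otimes\pi_n(g)\Big\|=\Big\|\sum_gb_g\otimes l_g\Big\|
\]
for every finitely supported family $(b_g)_{g\in\bF_2}$ in a unital exact C*-algebra.
\end{theorem}

\begin{theorem}\cite[Theorem 3.1]{ZDT26}\label{T:ZDT}
A C*-algebra $C$ is nuclear if and only if the minimal and maximal norms agree on $C\odot\ca_\la(\bF_2)$.
\end{theorem}

\begin{proposition}\label{P:free}
Let $C$ be a unital C*-algebra.
If $C\otimes_{\max}\ca_\la(\bF_2)$ is exact, then $C$ is nuclear.
\end{proposition}

\begin{proof}
Represent $B:=C\otimes_{\max}\ca_\la(\bF_2)$ faithfully and unitally on $H$.
Write $c$ for $c\otimes1$ and $U_g$ for $1\otimes l_g$.
Let $\pi_n$ be as in Theorem~\ref{T:HT}, of dimension $k_n$.
Since $l\otimes\overline{\pi}_n$ is equivalent to a multiple of $l$, the universal property of $B$ gives a $*$-homomorphism
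\[
B\to B\otimes M_{k_n}(\bC);\quad cU_g\mapsto cU_g\otimes\overline\pi_n(g).
\]
The representation $\overline\pi_n\otimes\pi_n$ has an invariant unit vector.
Hence every finitely supported family $(c_g)_g$ in $C$ satisfies
\[
\Big\|\sum_gc_gU_g\Big\|\le\Big\|\sum_gc_gU_g\otimes\overline\pi_n(g)\otimes\pi_n(g)\Big\|\le\Big\|\sum_gc_gU_g\otimes\pi_n(g)\Big\|.
\]
As $B$ is exact, the right-hand side tends to $\|\sum_gc_gU_g\otimes l_g\|$.
The unitary $\xi\otimes\de_g\mapsto U_g\xi\otimes\de_g$ commutes with $C\otimes1$ and conjugates $1\otimes l$ to $U\otimes l$.
So this limit is the minimal norm of $\sum_gc_g\otimes l_g$.
Thus the two tensor norms agree, and Theorem~\ref{T:ZDT} applies.
\end{proof}

\section{Product systems}\label{S:ps}

\subsection{The $\BK$-cores and Fock covariance}\label{Ss:cores}

From now on $P$ is a unital left cancellative semigroup and $S$ is its left inverse hull.
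We identify $p\in P$ with the map $r\mapsto pr$, and a constructible ideal with its identity map.
Thus $E=\J$ and $0=\mt$, while $\rd(s)$ and $\rr(s)$ are the domain and the range of $s$.

Let $t$ be a representation of a product system $X$ over $P$.
A \emph{monomial} is a non-empty product of factors $t_p(\xi)$ and $t_p(\xi)^*$ with $p\in P$ and $\xi\in X_p$.
Its \emph{shape} is the corresponding product of the elements $p$ and $p^{-1}$ in $S$.
Let $\BK_{s,t}$ be the closed linear span of the monomials of shape $s$.
These spaces have dense span in $\ca(t)$, and
\[
\BK_{s,t}\BK_{u,t}\subseteq\BK_{su,t}\qand\BK_{s,t}^*=\BK_{s^{-1},t}.
\]
So they form an $S$-grading exactly when $\BK_{\mt,t}=(0)$.
The \emph{cores} are the C*-algebras $\BK_{\Bx,t}$ with $\Bx\in\J$.

By induction on the length, a monomial of shape $s$ in $\la$ maps $X_r$ into $X_{s(r)}$ if $r\in\rd(s)$, and annihilates $X_r$ otherwise.
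Hence $\BK_{\mt,\la}=(0)$.
We call $t$ \emph{Fock covariant} if there is a $*$-homomorphism
\[
[\BK_{\Bx,\la}\mid\Bx\in\J]\to\ca(t)
\]
that sends each monomial in $\la$ of idempotent shape to the same monomial in $t$.
This forces $\BK_{\mt,t}=(0)$.

\begin{remark}\label{R:group}
Suppose that $P$ lies in a group $G$.
Then a monomial also has a \emph{degree} in $G$, and each $s\in S^\times$ acts as left multiplication by a unique $\sigma(s)\in G$.
A monomial of shape $s\neq0$ has degree $\sigma(s)$, and a monomial of degree $e$ has idempotent shape.
Hence for $\Bx\ne\mt$ our cores are those of \cite{KP26}.

The core over $\mt$ in \cite{KP26} is spanned by the monomials of shape $0$ and degree $e$.
It contains $b^*b$ for every monomial $b$ of shape $0$, so it vanishes if and only if $\BK_{\mt,t}$ does.
It follows that our Fock covariance is the one in \cite{KP25, KP26}.
In other words, it says that $t$ induces a representation of the Fell bundle formed by the spectral subspaces $[\T_\la(X)]_g$ of the canonical coaction.
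The universal C*-algebra for such $t$ is $\TF(X)$.
\end{remark}

\subsection{Exactness and nuclear embeddability of the $\BK$-cores}

\begin{theorem}\label{T:suff}
Let $P$ be a unital left cancellative semigroup such that $\ca_\la(S)$ is nuclear, and let $X$ be a product system over $P$.
Let $t$ be a representation of $X$ with $\BK_{\mt,t}=(0)$.
Then the following hold:
\begin{enumerate}
\item $\ca(t)$ is exact if and only if $\BK_{\Bx,t}$ is exact for every $\Bx\in\J$.
\item $\ca(t)$ is nuclear if and only if $\BK_{\Bx,t}$ is nuclearly embedded in $\ca(t)$ for every $\Bx\in\J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:graded} to the grading $\{\BK_{s,t}\}_{s\in S}$, with $B=C=\ca(t)$.
\end{proof}

\begin{corollary}\label{C:amen}
Let $P$ be a unital subsemigroup of an amenable discrete group $G$, and let $t$ be any representation of a product system over $P$.
Take the core over $\mt$ in the sense of \cite{KP26}, as in Remark~\ref{R:group}.
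Then $\ca(t)$ is exact (resp.\ nuclear) if and only if every core is exact (resp.\ nuclearly embedded in $\ca(t)$).
\end{corollary}

\begin{proof}
Let $S'$ be the inverse subsemigroup of $G\times S$ generated by the pairs $(p,p)$, with a new zero adjoined.
Sorting the monomials by degree and shape gives an $S'$-grading of $\ca(t)$.
The non-zero idempotents of $S'$ are precisely the pairs with first coordinate $e$, and the corresponding components are the cores.
By Theorem~\ref{T:graded} it suffices to show that $\ca_\la(S')$ is nuclear.

The first coordinate grades $\ca_\la(S')$ by the inverse semigroup $G\cup\{0\}$, and the component at $e$ is commutative.
The reduced C*-algebra of $G\cup\{0\}$ is $\ca_\la(G)$, which is nuclear.
Hence $\ca_\la(S')$ is nuclear by another application of Theorem~\ref{T:graded}.
\end{proof}

\subsection{A test product system}

The isometries $v_p$ generate $\ca_\la(S)$ and give a representation of the product system $X_p=\bC$.
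This representation need not be Fock covariant, because the projections $v_\Bx$ do not respect finite unions of constructible ideals.
We remedy this by adding the compact operators to each fibre.

Let $H:=\ell^2(S^\times)\otimes\ell^2(\bN)$ and put
\[
Y_p:=\bC(v_p\otimes1)+\K(H)\quad\text{for }p\in P.
\]
Since $v_pv_q=v_{pq}$ and $v_p^*v_{pq}=v_q$, the family $Y$ is a saturated product system.
So is $Y^D:=\{Y_p\otimes D\}_{p\in P}$ for every unital C*-algebra $D$.

\begin{proposition}\label{P:test}
Let $P$ be a unital left cancellative semigroup and let $D$ be a unital C*-algebra.
Then the following hold:
\begin{enumerate}
\item The cores $\BK_{\Bx,\la}$ of $\T_\la(Y)$ are nuclear.
Moreover $\T_\la(Y^D)=\T_\la(Y)\otimes D$, with cores $\BK_{\Bx,\la}\otimes D$.
\item There is a $*$-epimorphism $q\colon\T_\la(Y)\to\ca_\la(S)$ such that $q(\la_p(cv_p\otimes1+k))=cv_p$ for $c\in\bC$ and $k\in\K(H)$.
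\item There is a Fock covariant representation $t^D$ of $Y^D$ with $t^D_p(\xi\otimes d)=q(\la_p(\xi))\otimes d$ and $\ca(t^D)=\ca_\la(S)\otimes_{\max}D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $[Y_rH]=H$ for every $r\in P$.
Hence $\eta\otimes\omega\mapsto\eta\omega\otimes\de_r$, for $\eta\in Y_r$ and $\omega\in H$, defines a unitary from $\F Y\otimes_{Y_e}H$ onto $H\otimes\ell^2(P)$.
Since $Y_e$ acts faithfully on $H$, we may identify
\[
\la_p(\xi)=\xi\otimes V_p\quad\text{for }\xi\in Y_p.
\]
A monomial of shape $s$ now has the form
\begin{equation}\label{Eq:mon}
(cv_s\otimes1+k)\otimes V_s\quad\text{with }c\in\bC\text{ and }k\in\K(H),
\end{equation}
where $V_s$ is the partial isometry on $\ell^2(P)$ that implements $s$.
So $\BK_{\Bx,\la}$ embeds in the type I algebra $\bC(v_\Bx\otimes1)+\K(H)$.
It is therefore of type I, and hence nuclear.
The same unitary identification for $Y^D$ gives the second assertion.

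\smallskip
\noindent(ii)
Choose $r_\Bx\in\Bx$ for each non-empty $\Bx\in\J$, and define isometries
\[
W_n\colon\ell^2(S^\times)\to H\otimes\ell^2(P);\quad W_n\de_s:=\de_s\otimes\de_n\otimes\de_{s(r_{\rd(s)})}.
\]
We claim that $(v_u\otimes1\otimes V_u)W_n=W_nv_u$ for $u\in S$.
If $\rr(s)\subseteq\rd(u)$, then $s(r_{\rd(s)})\in\rd(u)$ and $\rd(us)=\rd(s)$, so both sides send $\de_s$ to $W_n\de_{us}$.
Otherwise both sides annihilate $\de_s$.

For compact $k$, the operators $(k\otimes V_u)W_n$ tend strongly to $0$ as $n\to\infty$.
Hence the strong limit $q(b):=\lim_nW_n^*bW_n$ exists for $b$ as in \eqref{Eq:mon}, and equals $cv_s$.
It follows that $q$ is a well-defined contraction on the span of the monomials.
The formula shows that it preserves products and adjoints, so it extends to the required $*$-epimorphism.

\smallskip
\noindent(iii)
Composing the Fock representation of $Y^D$ with $q\otimes\id$ gives a representation that maps $Y_p^D$ onto $\{v_p\otimes d\mid d\in D\}$.
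Its values lie in the $*$-algebra $\ca_\la(S)\odot D$.
We may thus view it as a representation $t^D$ in $\ca_\la(S)\otimes_{\max}D$, which it generates.

The algebra $N:=[v_\Bx\mid\Bx\in\J]$ is commutative, and $q\otimes\id$ maps the cores of $\T_\la(Y^D)$ into $N\otimes D$.
Composing with the canonical map
\[
N\otimes D=N\otimes_{\max}D\to\ca_\la(S)\otimes_{\max}D
\]
shows that $t^D$ is Fock covariant.
\end{proof}

The next result, together with Theorem~\ref{T:suff}, proves Theorem~\ref{T:A}.

\begin{theorem}\label{T:nec}
Let $P$ be a unital left cancellative semigroup such that $\ca_\la(S)$ is not nuclear.
Then the following hold:
\begin{enumerate}
\item There is a saturated product system over $P$ whose Fock C*-algebra has nuclear cores and is not nuclear.
\item There is an injective Fock covariant representation $t$ of a saturated product system over $P$ such that the cores of $t$ are exact and $\ca(t)$ is not exact.
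\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{P:test}, the algebra $\T_\la(Y)$ has nuclear cores and has the non-nuclear quotient $\ca_\la(S)$.

\smallskip
\noindent(ii)
Take $D=\ca_\la(\bF_2)$ and the representation $t:=\la\oplus t^D$ of $Y^D$.
It is injective and Fock covariant, and projection onto the first summand is injective on its cores.
So the cores are isomorphic to the exact algebras $\BK_{\Bx,\la}\otimes D$.
The quotient $\ca_\la(S)\otimes_{\max}D$ of $\ca(t)$ is not exact, by Proposition~\ref{P:free}.
Hence $\ca(t)$ is not exact.
\end{proof}

In item (ii) one cannot always take $t=\la$.
Indeed, when $P$ lies in an exact group, the cores decide exactness of $\T_\la(X)$ by \cite[Corollary 3.16]{KP26}.

\subsection{The universal property of the Fock C*-algebra}

\begin{theorem}\label{T:univ}
Let $P$ be a unital subsemigroup of a discrete group $G$.
Then the following are equivalent:
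\begin{enumerate}
\item $\ca_\la(S)$ is nuclear.
\item The canonical map $\TF(X)\to\T_\la(X)$ is injective for every product system $X$ over $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent[(i) $\Rightarrow$ (ii)].
Let $t$ be Fock covariant, and let $\A$ be the $*$-algebra of the grading $\{\BK_{s,\la}\}_{s\in S}$.
By Remark~\ref{R:group}, $t$ induces a representation $\dot t$ of the Fell bundle $\{[\T_\la(X)]_g\}_{g\in G}$.
We obtain a $*$-representation and a C*-seminorm on $\A$ by setting
\[
\pi(a):=\sum_u\dot t(a_u)\qand\|a\|_0:=\Big\|\sum_ua_u\Big\|_{\T_\la(X)}.
\]
Let $\Om$ be a slice with upper bound $w\ne0$, and let $\Om_u$ be as in \eqref{Eq:Omu}.
If $\sigma(u)\ne\sigma(w)$, then $\Om_u=\mt$.
Otherwise $\Om_u=\{y\in\Om_w\mid y\le\rd(u)\}$.
By \eqref{Eq:cov},
\[
M_{1_\Om}(a)=\dot t\Big(\sum_{\sigma(u)=\sigma(w)}a_u\Big)z(1_{\Om_w}).
\]
The sum in parentheses is a Fourier coefficient of $\sum_ua_u\in\T_\la(X)$, so $\|M_{1_\Om}(a)\|\le\|a\|_0$.
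Proposition~\ref{P:wc} now gives $\|\pi(a)\|\le\|a\|_0$.
Thus $t$ factors through $\T_\la(X)$.

\smallskip
\noindent[(ii) $\Rightarrow$ (i)].
For every unital $D$, the representation $t^D$ factors through $\T_\la(Y^D)=\T_\la(Y)\otimes D$.
Hence the map $q$ of Proposition~\ref{P:test} satisfies the hypothesis of Lemma~\ref{L:lance}.
\end{proof}

\section{Beyond subsemigroups of amenable groups}\label{S:ex}

We use the following consequence of Katsura's theorem that the Toeplitz algebra of a C*-correspondence over a nuclear C*-algebra is nuclear \cite[Theorem 7.2]{Kat04}.

\begin{lemma}\label{L:pimsner}
Let $C$ be a unital C*-algebra generated by a nuclear C*-subalgebra $N\ni1$ and a set $W$.
If $w^*Nw'\subseteq N$ for all $w,w'\in W$, then $C$ is nuclear.
\end{lemma}

\begin{proof}
The space $[NWN]$ is a C*-correspondence over $N$ with inner product $\xi^*\eta$.
The inclusion maps form a Toeplitz representation that generates $C$.
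So $C$ is a quotient of a nuclear Toeplitz algebra.
\end{proof}

\begin{example}\label{E:ss}
The semigroup of \cite{DL26} is right LCM, and its universal Nica covariant C*-algebra is nuclear.
The isometries $v_p$ are Nica covariant, so $\ca_\la(S)$ is nuclear and Theorem~\ref{T:suff} applies.

For examples that embed in no group, let an amenable group $\Gamma$ act self-similarly on the words over a finite alphabet.
Let $P$ be the left cancellative semigroup of pairs $(w,g)$, where $w$ is a word and $g\in\Gamma$, with product
\[
(w,g)(w',g')=(w\,g(w'),\,g|_{w'}\,g').
\]
For letters $i,j$ we have $v_i^*v_gv_j=\de_{i,g(j)}v_{g|_j}$.
Lemma~\ref{L:pimsner} with $N=[v_g\mid g\in\Gamma]$ shows that $\ca_\la(S)$ is nuclear; this is the Toeplitz picture of \cite{LRRW14}.
If some $g\ne e$ fixes a letter with trivial restriction, as happens for the Grigorchuk group, then $P$ is not right cancellative.
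\end{example}

We finish by separating the hypothesis of Theorem~\ref{T:A} from nuclearity of $\ca_\la(P)$.
In the example, a free group permutes the generators of a constructible ideal.
Further constructible ideals cut out half-trees in this set of generators.
This makes the action amenable as far as $\ca_\la(P)$ is concerned, while the free group remains a subgroup of $S$.

\begin{theorem}\label{T:example}
There is a unital subsemigroup $P$ of a free group such that $\ca_\la(P)$ is nuclear and $\ca_\la(S)$ is not nuclear.
Consequently, both conclusions of Theorem~\ref{T:nec} hold for $P$.
\end{theorem}

\begin{proof}
Let $G$ be the free group on $g_1,g_2,a,b,c_0,c_1,c_2$, and let $\Gamma$ be the subgroup generated by $g_1,g_2$.
Put $U_0:=\{e,g_1,g_2\}$ and $\Sigma_0:=\Gamma$.
For $i=1,2$ put $U_i:=\{e\}$, and let $\Sigma_i\subseteq\Gamma$ be the set of reduced words that begin with the letter $g_i$.
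With $i$ ranging over $\{0,1,2\}$, define
\[
L:=\{auc_i\mid u\in U_i\},\quad R:=\{c_i^{-1}gb\mid g\in\Sigma_i\}\qand M:=\{agb\mid g\in\Gamma\}.
\]
Let $P$ be the unital semigroup generated by $L\cup R$.

\smallskip
\noindent{\it Step 1: normal forms.}
Call a pair $(auc_i,c_j^{-1}gb)\in L\times R$ \emph{matched} if $i=j$.
Its product is then $augb\in M$, and every element of $M$ arises in this way.
So each element of $P$ is the product of a sequence in $L\cup R\cup M$ with no adjacent matched pair.
No cancellation occurs in such a product.
Each factor has exactly two letters other than $g_1^{\pm1},g_2^{\pm1}$, namely its first and its last.
Hence the sequence is determined by the product, and we call it the normal form.

Left multiplication by $\rho\in R$ prepends $\rho$ to the normal form.
Left multiplication by $\alpha\in L$ prepends $\alpha$, unless the normal form begins with some $\rho$ matched with $\alpha$.
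In that case it replaces $\rho$ by $\alpha\rho\in M$.
In particular, the sets $\rho P$ with $\rho\in R$ are pairwise disjoint, and they are disjoint from $LP$.

We may therefore identify
\[
\ell^2(RP)=\ell^2(R)\otimes\ell^2(P)\qand\ell^2(R)=\ell^2(\Sigma_0)\oplus\ell^2(\Sigma_1)\oplus\ell^2(\Sigma_2).
\]
For $T\in\B(\ell^2(R))$ let $\widetilde T$ be $T\otimes1$, extended by zero to $\ell^2(P)$.
For $\alpha\in L$ and $\rho,\rho'\in R$ we have
\begin{equation}\label{Eq:rel1}
V_\rho^*V_{\rho'}\in\bC1,\quad V_\rho^*\widetilde TV_{\rho'}\in\bC1,\quad V_\rho^*V_\alpha=0\qand\widetilde TV_\alpha=0.
\end{equation}

Now let $\alpha=auc_i$ and $\beta=au'c_j$ be distinct elements of $L$, and let $w\in P$.
If $\beta w\in\alpha P$, then the normal form of $\beta w$ must begin with an element of $M$.
So $\beta w\in\alpha P$ exactly when $w=c_j^{-1}gbw_0$ with $w_0\in P$, $g\in\Sigma_j$ and $u^{-1}u'g\in\Sigma_i$.
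In this case $\alpha^{-1}\beta w=c_i^{-1}(u^{-1}u'g)bw_0$.
Let $l$ be the left regular representation of $\Gamma$, and let $\iota_i\colon\ell^2(\Sigma_i)\to\ell^2(\Gamma)$ be the inclusion.
We have shown that
\begin{equation}\label{Eq:rel2}
V_\alpha^*V_\beta=\widetilde T_{\alpha,\beta},
\end{equation}
where $T_{\alpha,\beta}$ is the $3\times3$ operator matrix with $\iota_i^*\,l_{u^{-1}u'}\,\iota_j$ in position $(i,j)$ and zeros elsewhere.

\smallskip
\noindent{\it Step 2: $\ca_\la(P)$ is nuclear.}
Let $B\subseteq\B(\ell^2(\Gamma))$ be the C*-algebra generated by $l(\Gamma)$, $1_{\Sigma_1}$ and $1_{\Sigma_2}$.
The translates of $\Sigma_1,\Sigma_2$ and their complements are the half-trees of the Cayley tree of $\Gamma$.
Their indicator functions extend continuously to the compactification $\Gamma\cup\partial\Gamma$ and separate its points.
Hence $B$ is a quotient of the full crossed product $C(\Gamma\cup\partial\Gamma)\rtimes\Gamma$.
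The latter has the ideal $c_0(\Gamma)\rtimes\Gamma\simeq\K(\ell^2(\Gamma))$, with quotient $C(\partial\Gamma)\rtimes\Gamma$.
This quotient is nuclear because the boundary action is amenable \cite[Section 5.1]{BO08}.
Thus $B$ is nuclear.

Let $N_0$ be the C*-algebra generated by the $T_{\alpha,\beta}$.
Taking $\alpha=ac_0$, we see that it contains $l_{g_1}$ and $l_{g_2}$ in position $(0,0)$, and $\iota_j$ in position $(0,j)$ for $j=1,2$.
It follows that $N_0=QM_3(B)Q$ for the projection $Q=\operatorname{diag}(1,1_{\Sigma_1},1_{\Sigma_2})$.
Hence $N_0$ is nuclear, and so is
\[
N:=\bC1+\{\widetilde T\mid T\in N_0\}\subseteq\ca_\la(P).
\]
By \eqref{Eq:rel1} and \eqref{Eq:rel2} we have $V_w^*NV_{w'}\subseteq N$ for all $w,w'\in L\cup R$.
Lemma~\ref{L:pimsner} shows that $\ca_\la(P)$ is nuclear.

\smallskip
\noindent{\it Step 3: $\ca_\la(S)$ is not nuclear.}
For $i=1,2$ consider the element $s_i:=(ac_0)^{-1}(ag_ic_0)$ of $S$.
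By Step 1, both its domain and its range are equal to
\[
\Bx:=\bigsqcup_{g\in\Gamma}c_0^{-1}gbP,
\]
and it sends $c_0^{-1}gbw$ to $c_0^{-1}g_igbw$.
So $s_1$ and $s_2$ generate a free subgroup of rank two in $\Gamma_\Bx$.
By Remark~\ref{R:subgroup}, $\ca_\la(S)$ is not nuclear.
\end{proof}

\end{document}
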